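\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\title{Non-commutative elliptic curves and the Torelli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{que}{Question}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\OO}{{\cal O}}
\newcommand{\B}{{\cal B}}
\newcommand{\CC}{{\cal C}}
\newcommand{\RR}{{\cal R}}
\newcommand{\U}{{\cal U}}
\newcommand{\ot}{\otimes}

\begin{document}
\maketitle

{\bf Abstract.} Soibelman and Vologodsky asked whether a non-commutative elliptic curve is determined by its category of coherent sheaves. For Diophantine parameters we prove this when the equivalence is Borel, and for all equivalences in Cohen's model of set theory. For the subcategory generated by the simple objects with finite-dimensional self-extensions, the answer is independent of ZFC.

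\section{Introduction}

Let $\tau$ be an irrational real number, $q=e^{2\pi i\tau}$ and $L=\Z+\Z\tau$. In [SV] the quotient $\C^*/q^{\Z}=\C/L$ is treated as a non-commutative elliptic curve. Its coherent sheaves are the $q^{\Z}$-equivariant holomorphic vector bundles on $\C^*$, and they form an abelian category $\B_q$. If $L'=\kappa L$ for some $\kappa$, that is, if $\tau'\in GL_2(\Z)\tau$, then $\B_q\simeq\B_{q'}$. We then call $L$ and $L'$ {\it similar}. Three questions are left open in [SV]. What are the simple objects? When is $\B_q\simeq\B_{q'}$, and what are the autoequivalences? Are all autoequivalences induced by automorphisms of the crossed product algebra of the curve?

An ordinary elliptic curve is recovered from its skyscraper sheaves. Here there are none. The category $\B_q$ is determined by the dimensions of $Ext^1$ between its simple objects, so the problem is whether this table of numbers remembers $\tau$. Let $\CC_q\subset\B_q$ consist of the objects all of whose simple subquotients $V$ have $\dim Ext^1(V,V)<\infty$. Every equivalence preserves this subcategory. For $|q|\neq1$ it would be the whole category. For Diophantine $\tau,\tau'$ we prove the following.

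\begin{itemize}
\item If there is a Borel equivalence $\B_q\simeq\B_{q'}$, then $L$ and $L'$ are similar. An equivalence which extends to holomorphic families comes from an affine map of $\C$ and a line bundle (Theorems \ref{torelli}a and \ref{analytic}).
\item In Cohen's model {\it every} equivalence $\B_q\simeq\B_{q'}$ or $\CC_q\simeq\CC_{q'}$ forces $L$ and $L'$ to be similar (Theorem \ref{torelli}b).
\item Under the continuum hypothesis, $\CC_q\simeq\CC_{q'}$ for {\it all} $\tau,\tau'$ with bounded partial quotients (Theorem \ref{ch}).
\end{itemize}

Thus ZFC does not decide whether the curves with real multiplication $\tau=\sqrt2$ and $\tau'=\sqrt3$ have equivalent categories $\CC_q$. The reason is that $\CC_q$ retains only the abstract group $\C/L$ and a subset of Liouville elements in it. The third question of [SV], read for abstract autoequivalences, has a negative answer for every irrational $\tau$. We do not decide whether the continuum hypothesis also makes the full categories $\B_q$ equivalent.

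Di Vizio [DV] classified germs of meromorphic $q$-difference modules with $|q|=1$ under Diophantine conditions. Larsen and Lunts [LL] study the algebraic analog of $\B_q$, including its Riemann--Roch theorem, and ask about equivalences there too. Objects of $\B_q$ may have essential singularities, and we handle them with the theory of Avila, Jitomirskaya and Sadel [AJS]. Our normal form belongs to the subject of almost reducibility ([El], [Av]). Its proof uses renormalization as in [AK]; Hermitian metrics are used for a related purpose in [IM]. The divisors of Section 3 imitate the $p$-adic exponents of Christol and Mebkhout [CM]. The uniqueness argument in Section 4 is that of Katz [Ka], and Rains [Ra] treats algebraic existence problems of the same kind. The contrast between the continuum hypothesis and rigidity is familiar for corona algebras, see [FGVV].

The paper is arranged as follows. Section 2 reduces the problem to a quiver. Section 3 computes its arrows, and Section 4 lists the vertices which lie in $\CC_q$. The Torelli theorems are proved in Section 5. Section 6 constructs the exotic equivalences. All functors are $\C$-linear.

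\section{The category $\B_q$}

\subsection{The quiver}

Put $\OO=\OO(\C^*)$, $\sigma f(z)=f(qz)$ and $y=\log|z|$. Let $\|f\|_y$ be the maximum on the corresponding circle. By [SV, Lemma 2] an object $V$ is $\OO^r$ with an operator $\xi=A\sigma$, where $A\in GL_r(\OO)$. We write $\xi^j=A_j\sigma^j$. The same definition applies over an annulus, and over functions holomorphic for $y\gg0$ or for $y\ll0$. In the last two cases we speak of {\it germs} at $\infty$ and at $0$. All these categories are abelian rigid tensor categories, and length is bounded by rank. The substitution $z\mapsto1/z$ exchanges the two ends, so we argue only at $\infty$.

The spaces $Hom(V,W)$ and $Ext^1(V,W)$ are the kernel and cokernel of $\partial=\xi-1$ on $V^*\ot W$. Denote their dimensions by $h(V,W)$ and $e(V,W)$. The first is finite, since a morphism is determined by its value at one point. The second is finite or uncountable, by Baire's theorem and the open mapping theorem.

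\begin{prp}\label{quiver}
Consider the quiver whose vertices are the simple objects, with $e(V,W)$ arrows from $V$ to $W$. Then $\B_q$ is equivalent to the category of finite-dimensional comodules over its path coalgebra. The same holds for $\CC_q$ and the corresponding full subquiver.
\end{prp}

{\it Proof.} Objects have finite length, simple objects have only scalar endomorphisms, and $Ext^1$ is right exact. Such a category is the category of finite-dimensional comodules over a pointed hereditary coalgebra, and this is a path coalgebra ([Ga], [Ch]). $\blacksquare$

\begin{cor}
For every irrational $\tau$ the category $\B_q$ has at least $2^{\mathfrak c}$ non-isomorphic autoequivalences, where $\mathfrak c=2^{\aleph_0}$. Hence the answer to [SV, Question 3] is negative.
\end{cor}

{\it Proof.} The line bundles with $A=cz^2$, $c>0$, are pairwise non-isomorphic. On each of them the continuous functionals vanishing on the image of $\partial$ are the solutions of $cq^m\ell(z^{m+2})=\ell(z^m)$. They form a plane, so at least two arrows go from $\OO$ to each of these vertices. Transpose two such arrows for every $c$ in an arbitrary subset. The resulting functors act differently on objects of length two. On the other hand, the group of outer automorphisms computed in [SV, Theorem 5] has cardinality $\mathfrak c$. $\blacksquare$

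\subsection{Atiyah objects}

For $\lambda=l+m\tau\in L$ put $n(\lambda)=m$ and $\|\lambda\|=|l|+|m|$. From now on $\tau$ is {\it Diophantine}: $|\lambda|\geq c\|\lambda\|^{-s}$ for all $\lambda\neq0$ and some $c,s>0$. Let $E=\C/L$, and for $a\in E$ let $\OO_a$ be the line bundle with $A=e^{2\pi ia}$. By [SV, Proposition 4] the Picard group is $\Z\oplus E$. We write it additively.

Let $n>0$ and $k$ be coprime. An {\it Atiyah object of type} $(n,k)$ is a module $P$ with a generator $v$ and the relation $\xi^nv=cz^kv$. Replacing $v$ by $zv$ or $\xi v$ multiplies $c$ by $q^n$ or $q^k$. Hence $P$ is determined by its type and by $\det P$, which can be any line bundle of degree $k$. For $P,P'$ of the same type
\begin{equation}\label{split}
P^*\ot P'=\bigoplus_{na=\det P'-\det P}\OO_a .
\end{equation}
Indeed, each of these $n^2$ distinct line bundles satisfies $P\ot\OO_a\simeq P'$.

Define the Liouville sets
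$$\Lambda^+=\Big\{a\in E:\ \liminf_{m\to+\infty}\frac{\log|e^{2\pi ia}q^m-1|}{m}=-\infty\Big\},\qquad\Lambda=\Lambda^+\cup(-\Lambda^+).$$
They are comeager in $\R/L$ and do not contain $0$. Passing to a subsequence of approximations which is constant modulo $nL$ shows that $n\Lambda^+=\Lambda^+$. We write $P\prec P'$ if $P,P'$ have the same type and $\det P'-\det P\in\Lambda^+$.

\subsection{Lyapunov exponents}

Let $\gamma_1(y)\geq\dots\geq\gamma_r(y)$ be the Lyapunov exponents of the products $A_j$ on the circle $\log|z|=y$. Call an object {\it pure} if all its exponents equal one affine function $\gamma$, and {\it flat} if moreover $\gamma=0$. For a pure object $\|A_j\|_y=e^{j\gamma(y)+o(j)}$ as $j\to\pm\infty$, locally uniformly in $y$, and $r\gamma'$ is the winding number of $\det A$. An Atiyah object is pure of slope $k/n$. It is therefore simple, even as a germ.

We use the following facts ([AJS], Theorems 1.2--1.5, together with the holomorphy of dominated splittings proved there). The sums $\gamma_1+\dots+\gamma_k$ are convex and piecewise affine in $y$, have slopes in $\frac1{r!}\Z$, and depend continuously on $A$. Suppose that on an interval all $\gamma_i$ are affine, and any two coincide or do not meet. Then over the corresponding annulus $V$ is a direct sum of pure objects.

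We say that $V$ has {\it finite type} if $\gamma_1(y)=O(|y|)$ at both ends. Then the exponents have finitely many breaks, so both germs of $V$ are sums of pure germs. Also $V^*$ has finite type. Since $\gamma_1$ is convex, and additive on tensor products, $V^*\ot W$ has finite type if and only if $V$ and $W$ do.

\section{Divisors and extensions}

\subsection{A normal form for flat objects}

\begin{prp}\label{normal}
Let $V$ be flat on an open annulus, and fix a compact subannulus. For every large $N$ there are a basis $B$ of $V$ over it, an integer diagonal matrix $K=O(N^s)$ and a constant matrix $C$ with the following properties. We have $\|B^{\pm1}\|=e^{o(N)}$, the moduli of the eigenvalues of $C$ tend to $1$, and in the basis $B$
$$\xi=\big(z^{-K}Cq^Kz^K+O(e^{-N})\big)\sigma .$$
\end{prp}

{\it Proof.} Write $z=e^{2\pi iw}$ and assume $0<\tau<1$. The group $L$ acts on sections over a horizontal strip by $\xi_\nu f(w)=A_{n(\nu)}(w)f(w+\nu)$. Fix a closed strip $S$ in the flat region. We will shrink it slightly several times. Put
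$$g(M)=\log M+\log\max_{|j|\leq M}\|A_j\|_S .$$
Then $g(M)=o(M)$ and $g(2M)=O(g(M))$. Let $N$ first be the denominator of a convergent of $\tau$. Then $L$ has a basis $\lambda,\mu$ with $|\mu|<\lambda\asymp1/N$ and $\|\lambda\|,\|\mu\|=O(N)$. If $\nu=a\lambda+b\mu$ and $|\nu|\leq1$, then $|b|\leq|n(\nu)|+N$.

{\it Step 1.} On each boundary line of $S$, average the translates of the standard metric by the powers of $\xi_\lambda$, using a partition of unity on the scale $\lambda$. This gives a smooth $\xi_\lambda$-invariant Hermitian metric. It differs from the standard one by a factor $e^{O(g(N))}$ for $|{\rm Re}\,w|\leq2\lambda$, and by $e^{O(g(N^2))(1+|{\rm Re}\,w|)}$ in general.

By [Do, Theorem 1], a smooth metric on the boundary extends to a flat Hermitian metric on a holomorphic bundle over a compact bordered Riemann surface. Apply this to $S/\lambda\Z$. We get a holomorphic orthonormal frame $F$ on $S$ with $\xi_\lambda F=Fe^{2\pi i\Theta}$, where $\Theta$ is real and diagonal. We can take its entries $\theta_i$ in a subinterval of $[0,2]$ of length $1-1/r$. By the Phragm\'en--Lindel\"of principle, throughout $S$
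\begin{equation}\label{frame}
\log\|F^{\pm1}(w)\|=O(g(N^2))(1+|{\rm Re}\,w|).
\end{equation}

{\it Step 2.} Write $\xi_\mu F=FG$. The functions $\|G^{\pm1}\|$ are $\lambda$-periodic, subharmonic, and $e^{O(g(N))}$ on the boundary, hence everywhere. Put $T(w)=e^{2\pi i\Theta w/\lambda}$. Call a matrix function $X$ {\it moderate} if $\|T^{-1}XT\|=e^{O(g(N))}$, and {\it small} if $\|T^{-1}XT\|=O(e^{-cN})$ for some $c>0$.

Since $\xi_\lambda$ and $\xi_\mu$ commute, $TGT^{-1}$ is $\lambda$-periodic. Its $m$-th Fourier coefficient contributes to $G$ terms of frequency $(m+\theta_j-\theta_i)/\lambda$. For $m\neq0$ this has absolute value at least $|m|/(r\lambda)$. So on a smaller strip $TGT^{-1}$ is constant up to a small term. For the frame $F_1=FT^{-1}$ we obtain
$$\xi_\lambda F_1=F_1,\qquad\xi_\mu F_1=F_1(C_1+\text{small}),$$
where $C_1$ is constant and $C_1^{\pm1}$ are moderate.

Fix $d\geq1$. We claim that the eigenvalues of $C_1$ are within $N^{-d}$ of the unit circle. Consider $\xi_\mu$ on square integrable $\xi_\lambda$-invariant sections over a horizontal line. Its powers grow subexponentially because $V$ is flat, so its spectrum lies on the unit circle. If the claim fails, some circle centred at $0$ separates an eigenvalue of $C_1$ from the unit circle and stays at distance $N^{-d-1}$ from all eigenvalues. On this circle the resolvent of the operator $C_1\cdot(\text{shift by }\mu)$ has norm $e^{O(g(N))}$. So the Riesz projectors of the two operators are close. But one of them is $0$ or $1$, and the other is different from it. This proves the claim.

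Consequently $C_1^b$ is moderate for $|b|=O(N^d)$, and for $\nu=a\lambda+b\mu$
\begin{equation}\label{action}
\xi_\nu F_1=F_1(C_1^b+\text{small}).
\end{equation}

{\it Step 3.} For $|j|\leq N^d$ choose $\nu\in[0,1]$ with $n(\nu)=j$. By (\ref{frame}) and (\ref{action}), $\log\|A_j\|=O(N^2)$ on the smaller strip. Here $d$ is arbitrary, and the next denominator is $O(N^s)$. Hence $g(M)=M^{o(1)}$ on every closed strip in the flat region. We now use Steps 1 and 2 with this better bound.

{\it Step 4.} Let $b,b'$ be the coefficients of $\mu$ in $1$ and $\tau$. They are $O(N)$. Define $X=\log C_1^b$ by a contour integral, with the cut in the widest angular gap of the spectrum. Then $e^{-wX}$ is moderate for bounded $w$. Let $K$ be the integer part of $\Theta/\lambda$, and put
$$B_0=F_1e^{-wX}z^K,\qquad C=C_1^{b'}e^{-\tau X}.$$
For bounded $w$ we have $\|B_0^{\pm1}\|=\exp N^{o(1)}$. By (\ref{action}), $B_0(w+1)-B_0(w)=O(e^{-cN})$, and $\xi_\tau$ has the required form in the frame $B_0$, with error $O(e^{-cN})$. Make $B_0$ periodic by a partition of unity, and then holomorphic by solving the $\bar\partial$-equation on the annulus. This changes it by $O(e^{-cN})$. Finally, for arbitrary $N$ use the first denominator exceeding $2N/c$. $\blacksquare$

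\subsection{Divisors}

We consider sequences $f=(f_N)$ of holomorphic functions whose domains eventually contain every compact part of some region $y>y_0$. Put
$$\nu_f(y)=\limsup_N\ N^{-1}\log\|f_N\|_y .$$
Only large $y$ will matter. Let ${\cal S}\supset{\cal S}_b\supset{\cal S}_0$ consist of the sequences for which $\nu_f$ is, respectively, less than $+\infty$, bounded above, and equal to $-\infty$. The ring $\RR={\cal S}_b/{\cal S}_0$ contains the germs of functions. We write $\omega(N)$ for a quantity with $\omega(N)/N\to+\infty$.

\begin{lmm}\label{tri}
A flat germ has a basis over $\RR$ in which $A$ is triangular, with diagonal entries $t_{i,N}$ independent of $z$ and $|t_{i,N}|\to1$. For an object which is flat on $\C^*$, one such basis serves at both ends.
\end{lmm}

{\it Proof.} Apply Proposition \ref{normal} on $y_0\leq y\leq Y_N$, or on $|y|\leq Y_N$ in the global case, with $M_N$ in place of $N$. Let $Y_N$ and $M_N/N$ tend to infinity so slowly that $B^{\pm1}$ and $z^{-K}Cq^Kz^K$ are bounded there by $e^N$. The error lies in ${\cal S}_0$. So does every entry $c\,z^{k_j-k_i}$ with $k_j-k_i\geq N/\sqrt{Y_N}$.

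Divide the numbers $k_i$ into groups at the gaps of at least this size. The matrix becomes block triangular. Within a group the $k_i$ differ by $o(N)$. So multiplying the basis vectors by powers $z^{o(N)}$ makes the diagonal blocks constant. Triangularize them by unitary matrices. $\blacksquare$

For sequences of non-zero numbers write $t\equiv t'$ if
$$t'_N/t_N=q^{m_N}(1+O(e^{-\omega(N)})),\qquad m_N=o(N).$$
For sequences of finite families we allow permutations depending on $N$. A congruence holds if and only if it holds along every non-principal ultrafilter $\U$.

Given $\U$, define $\nu_f$ by the limit along $\U$. Let $\RR_\U$ be the ring of sequences with $\nu_f$ bounded above, modulo those with $\nu_f(y)\to-\infty$ as $y\to\infty$. It receives a homomorphism from $\RR$. Its elements independent of $z$ form a field ${\bf k}$. For $t\in{\bf k}^*$ let $\OO(t)$ be the rank one module with $A=t$.

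\begin{lmm}\label{jh}
Let $P$ be an Atiyah object of rank $n$. The modules over $\RR_\U$ with a finite filtration by the modules $P\ot\OO(t)$ form an abelian category, closed under direct summands. These modules are its simple objects, and $P\ot\OO(t)\simeq P\ot\OO(t')$ if and only if $t^n\equiv t'^n$ along $\U$.
\end{lmm}

{\it Proof.} Let $t\sigma f=f\neq0$ in $\RR_\U$. For every $\delta>0$, the terms $z^m$ of $f$ with $|m|\geq\delta N$ contribute zero. For $|m|\leq N$, all the numbers $|tq^m-1|$ but one are at least $cN^{-s}$. Hence $f$ is a monomial $c\,z^m$ with $m=o(N)$ and $tq^m=1$. In particular $f$ is invertible.

Now use (\ref{split}). Distinct $n$-torsion points of $E$ are not congruent, by the Diophantine condition. So every non-zero morphism $P\ot\OO(t)\to P\ot\OO(t')$ is an isomorphism, and one exists exactly when $t^n\equiv t'^n$. The other assertions hold for any family of objects of an abelian category with this property, by Ringel's theorem [Ri, 1.2]. $\blacksquare$

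Let $V$ be a pure germ, and choose $P$ with the same exponent. Then $P^*\ot V$ is flat, and $V$ is a direct summand of $P\ot(P^*\ot V)$. By Lemma \ref{tri}, $V$ lies in the category of Lemma \ref{jh}.

\begin{dfn}
A divisor of $V$ is a finite family of Atiyah objects, with the same exponent as $V$, which gives the composition factors of $V$ over $\RR_\U$ for every $\U$.
\end{dfn}

\begin{prp}\label{div}
Every pure germ has a divisor.
\end{prp}

{\it Proof.} Let $t_N$ be the diagonal of a triangular form of $P^*\ot V$. If $V$ has the factors $P\ot\OO(u_j)$ along $\U$, then by (\ref{split}) the family $t^n$ is congruent along $\U$ to $n^2$ copies of $(u_j^n)$. Choose for each $N$ the best division of $t_N^n$ into groups of size $n^2$. We obtain families $c_N$ such that $t^n$ is congruent to $n^2$ copies of $c$.

For any choice of $N'\in[N,2N]$, the bases with index $N'$ also give a triangular form over $\RR$. So $c_{N'}\equiv c_N$ by Lemma \ref{jh}. Inductively renumber the families $c_{2^l}$ and multiply their members by powers $q^{o(2^l)}$, so that consecutive families differ by $e^{-\omega(2^l)}$. They converge to a family $(e^{2\pi ina_j})$ with $a_j$ real, and this constant family is congruent to $c_N$. The objects $P\ot\OO_{a_j}$ form a divisor. $\blacksquare$

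A divisor need not be unique, and any choice will do. The determinants of its members add up to $\det V$ when the latter is a global line bundle. Indeed, the difference $a\in E$ satisfies $|a-\lambda_N|\leq e^{-N}$ with $\|\lambda_N\|\leq N$ for all large $N$. By the Diophantine condition $\lambda_N$ is eventually constant, so $a=0$.

The divisor of a flat germ is congruent to the diagonal in Lemma \ref{tri}. So we may assume that this diagonal is a permutation, depending on $N$, of the numbers $e^{2\pi ia_i}$, where $(\OO_{a_i})$ is the divisor. Call a family of Atiyah objects {\it non-resonant} if no two members satisfy $P\prec P'$.

\begin{prp}\label{fuchs}
A pure germ with a non-resonant divisor is isomorphic to $\bigoplus P_i\ot U_i$. Here the $P_i$ are the distinct members of the divisor, and $U_i$ is given by a constant unipotent matrix whose size is the multiplicity of $P_i$.
\end{prp}

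{\it Proof.} First let the germ be flat. Represent equal members of the divisor by equal numbers $a_i$. If $a\notin\Lambda$ and $a\neq0$ in $E$, then $e^{2\pi ia}\sigma-1$ is bijective on $\RR$. The operator $\sigma-1$ is bijective on series without constant term. So the triangular form can be made block diagonal and independent of $z$, with one block for each distinct $a_i$.

Let $B_N$ be the resulting basis. The generalized eigenvectors of $\xi$ with eigenvalues $e^{2\pi ia_i}$ span exactly the constant combinations of its vectors. Hence $B_{N+1}=B_NC_N$ over $\RR$, with $C_N$ independent of $z$. For a fixed large $z_0$, consecutive terms of $B_N(z)B_N(z_0)^{-1}$ then differ by $e^{-\omega(N)}$. The same holds for their inverses. The limit is a basis of the germ in which $A$ is constant, with eigenvalues $e^{2\pi ia_i}$.

In general apply this to $P^*\ot V$. Then $V$ is a summand of $P\ot P^*\ot V$, and the Krull--Schmidt theorem gives the required form. The multiplicities agree, since the $P_i$ remain non-isomorphic over $\RR_\U$. $\blacksquare$

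\subsection{The dimension of $Ext^1$}

Let $\Pi$ be the projection of Laurent series onto the non-negative powers. A germ at $\infty$ defines an operator $\partial_+=\Pi\partial$ on $\OO(\C)^r$. For a global object, $\partial$ differs by a compact operator from the direct sum of $\partial_+$ and its analog at $0$. Its kernel is finite-dimensional. So its cokernel is finite-dimensional exactly when both operators are Fredholm, and then the indices add.

Send an operator $T$ on $\OO(\C)$ to the sequence $(Tz^N)$. Continuous operators correspond to sequences in ${\cal S}$, and compact ones to sequences in ${\cal S}_b$. Every class in the $\RR$-module ${\cal Q}={\cal S}/{\cal S}_b$ is represented by its terms $z^m$ with $0\leq m\leq N^2$. Thus ${\cal Q}$ is the algebra of continuous operators modulo compact ones. It follows that $\partial_+$ is Fredholm if and only if $\partial$ is bijective on $V\ot{\cal Q}$. This property and the index do not depend on the basis of the germ.

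\begin{lmm}\label{index}
Let $V$ be a pure germ with exponent $\gamma$. If $\gamma<0$ near $\infty$, then $\partial_+$ has index $0$. If $\gamma>0$ near $\infty$, it has index $-r\gamma'$. If $V$ is flat with divisor $(\OO_{a_i})$, then $\partial_+$ is Fredholm if and only if no $a_i$ lies in $\Lambda^+$, and in that case its index is $0$.
\end{lmm}

{\it Proof.} Suppose that $\gamma<0$, or that $V$ is flat and no $a_i$ lies in $\Lambda^+$. Then $t\xi-1$, $0\leq t\leq1$, is bijective on $V\ot{\cal Q}$, uniformly and continuously in $t$. In the first case use the geometric series. In the second use the triangular form and the bound $|te^{2\pi ia_i}q^m-1|\geq e^{-O(m)}$ for large $m$.

So we have two-sided parametrices whose two remainders have matrix entries continuous in $t$. These entries are bounded by $C_ye^{Cm-ym'}$ in column $m$ and row $m'$, for every $y$. The index is the difference of the traces of the remainders. It is therefore continuous in $t$, and it vanishes at $t=0$.

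If $\gamma>0$, write $\partial=\xi(1-\xi^{-1})$. The second factor has index $0$ as above. By the Birkhoff factorization, the index of $\Pi A$ is minus the winding number of $\det A$.

Finally let some $a_i$ lie in $\Lambda^+$. Restrict to a sequence of $N$ on which $|e^{2\pi ia_i}q^N-1|=e^{-\omega(N)}$ and the order of the diagonal is constant. For each $j$, at most one $m\leq N^2$ has $|e^{2\pi ia_j}q^m-1|<N^{-2s-1}$. Pass to a subsequence on which $m/N$ and $N^{-1}\log|e^{2\pi ia_j}q^m-1|$ have limits in $[-\infty,\infty]$. The $j$-th diagonal operator is then non-injective on ${\cal Q}$ if the first limit is finite and positive and the second is $-\infty$. Otherwise it is bijective. At least one is non-injective, so the triangular operator is non-injective. $\blacksquare$

\begin{lmm}\label{inf}
If $V$ is not of finite type, then $\partial$ has infinite-dimensional cokernel.
\end{lmm}

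{\it Proof.} We may assume that the convex function $\sum\max(\gamma_i,0)$ has unbounded slope at $+\infty$. Suppose that $\partial_+$ is Fredholm, and let $F$ be a complement to its image. Choose a generic point where the slope $k$ exceeds $\dim F+r^2$, and rescale $z$ so that this point is $y=0$. Near $|y|\leq\eta$ we have $V=V^+\oplus V^0\oplus V^-$, according to the signs of the exponents. Let $\pi$ be the projection onto $V^0$, and apply Proposition \ref{normal} to $V^0$.

Let $\Omega$ consist of all $m$ with $|m|>N^{s+1}$, and of those other $m$ for which $q^mC$ has an eigenvalue within $N^{-s(s+2)}$ of $1$. There are at most $r$ of the latter. Let $\Pi_\Omega$ be the projection onto these Fourier modes, and put
$$\tilde\partial=\partial-2Bz^{-K}\Pi_\Omega z^KB^{-1}\pi .$$
On $V^0$ this operator is, up to $O(e^{-N/2})$, conjugate to the direct sum of the matrices $q^mC-1$ for $m\notin\Omega$ and $q^mC-3$ for $m\in\Omega$. Hence it is invertible on $L^2$ of all the circles $|y|\leq\eta$ at once, and $\|\tilde\partial^{\pm1}\|=e^{o(N)}$.

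It differs from $\partial-2\pi$ by an operator of finite rank. The latter is homotopic to $\xi\oplus(-3)\oplus(-1)$ through invertible operators which commute with $\Pi$ modulo compact ones. So $\Pi\tilde\partial\Pi$ has index $-k$ on the Hardy space of the circle $y=0$.

We can therefore find a functional $\ell=\ell\Pi$ of norm $1$ with $\ell\tilde\partial\Pi=0$. We can also require it to vanish on $F$, and on the image of the part of $\partial-\tilde\partial$ coming from the modes $|m|\leq N^{s+1}$. The remaining modes give $|\ell(\partial f)|\leq e^{-N}\|f\|_\eta$ for entire $f$. By the open mapping theorem, for a coordinate vector $v$ we can write $z^mv\in\partial_+f+F$ with $\|f\|_\eta=O(e^{Ym})$, where $Y>0$ is fixed. Thus
$$|\ell(z^mv)|=O(e^{Ym-N}).$$
On the other hand $\ell=\ell\tilde\partial(1-\Pi)\tilde\partial^{-1}$. Estimating the negative powers on the circle $y=-\eta$ gives
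$$|\ell(z^mv)|\leq e^{o(N)-\eta m}.$$
Use the first bound for $m\leq N/(2Y)$ and the second for larger $m$. For large $N$ they contradict $\|\ell\|=1$. $\blacksquare$

Let $V$ have finite type. The divisors of the pure summands of its germs form a pair $D=(D_0,D_\infty)$, the {\it divisor of $V$}. Both families have total rank ${\rm rk}\,V$ and total determinant $\det V$. Take the vectors $(n,k)$ for the members of $D_\infty$ and $-(n,k)$ for those of $D_0$. They are the edges of a convex lattice polygon $\Delta_V$, possibly a segment. We put $\langle\Delta,\Delta'\rangle={\rm area}(\Delta+\Delta')-{\rm area}\,\Delta-{\rm area}\,\Delta'$.

\begin{thm}\label{ext}
For non-zero $V,W$, the number $e(V,W)$ is infinite exactly in the following cases:

a) $V$ or $W$ is not of finite type;

b) $P\prec P'$ for some $P\in D_\infty(V)$ and $P'\in D_\infty(W)$;

c) $P'\prec P$ for some $P\in D_0(V)$ and $P'\in D_0(W)$.

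In all other cases $e(V,W)=h(V,W)+\langle\Delta_V,\Delta_W\rangle$.
\end{thm}

{\it Proof.} Case a) is Lemma \ref{inf}. Otherwise apply Lemma \ref{index} to the pure summands of the germs of $V^*\ot W$. The divisors of the flat ones are given by (\ref{split}). Since $n\Lambda^+=\Lambda^+$, this yields b) and c). In the remaining cases minus the index is
$$\sum_{D_\infty(V)\times D_\infty(W)}\max(nk'-n'k,0)\ +\sum_{D_0(V)\times D_0(W)}\max(n'k-nk',0).$$
The total types at the two ends agree, so this is half the sum of $|nk'-n'k|$ over both sets of pairs. That is the mixed area, because the chord joining the leftmost and rightmost vertices cuts each polygon into halves of two zonotopes. $\blacksquare$

\section{Simple objects}

By Theorem \ref{ext}, $e(V,V)<\infty$ if and only if $V$ has finite type and $D_0,D_\infty$ are non-resonant. By Proposition \ref{fuchs} these families are then the composition factors of the germs. So they are unique, and additive in exact sequences.

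If moreover $\Delta_V$ is a segment, then $D_0=D_\infty$. Indeed, the convex functions $\gamma_1+\dots+\gamma_k$ have equal slopes at the two ends, so they are affine. Hence $V$ is a sum of pure objects. By the last assertion of Lemma \ref{tri}, a divisor at one end is a divisor at the other.

\begin{dfn}
An admissible divisor is a pair $D=(D_0,D_\infty)$ of non-empty non-resonant finite families of Atiyah objects with equal total rank and equal total determinant, such that $D_0=D_\infty$ if its polygon is a segment.
\end{dfn}

\begin{lmm}\label{real}
Every admissible divisor is the divisor of an object.
\end{lmm}

{\it Proof.} For a segment take a direct sum. Otherwise consider $p=\sum c_{ij}z^i\xi^j$ whose Newton polygon, in the coordinates $(j,i)$, is the mirror image of $\Delta$. Its extreme coefficients in $\xi$ are monomials. So one generator and the relation $p$ define an object $V_p$.

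By the formal classification ([SV, Theorem 4], [DV]), the completions of this module at $0$ and $\infty$ have the form $\bigoplus P_i\ot U_i$, and the $P_i$ are read off from the edges. The part of $p$ on an edge is a monomial times a polynomial in $z^{-k}\xi^n$, and each root $c$ contributes the object $\xi^n=cz^k$. Going around the boundary, choose the coefficients so as to produce all members of $D$ except the last. The last one is then correct too, by the equality of determinants. The interior coefficients are arbitrary.

It remains to see that the formal isomorphisms converge. Such an isomorphism, say at $0$, is an invariant vector in the completion of $H=(\bigoplus P_i\ot U_i)^*\ot V_p$, which is defined over $\C(z)$. Its pairing $f=\sum f_mz^m$ with a rational vector of $H^*$ is killed by the minimal operator $\sum_{l\geq0}z^lb_l(\sigma)$ of that vector, where $b_0\neq0$. The non-zero roots $e^{2\pi ia}$ of $b_0$ come from formal factors $\OO_a$ of $H^*$. So $a\notin\Lambda$, by non-resonance.

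Among the numbers $|q^m-e^{2\pi ia}|$ with $m_0\leq m\leq N$, the smallest is at least $e^{-O(N)}$. The $(i+1)$-st is at least $c(i/N)^s$. Hence $\prod_m|b_0(q^m)|\geq e^{-O(N)}$. The recurrence $b_0(q^m)f_m=-\sum_{l\geq1}b_l(q^{m-l})f_{m-l}$ now gives $|f_N|\leq e^{O(N)}$. $\blacksquare$

\begin{thm}\label{simple}
Let $D$ be an admissible divisor with polygon $\Delta$.

a) Suppose that $\Delta$ has no interior lattice points (this includes segments). A simple object with divisor $D$ exists if and only if $D$ is not a sum of two admissible divisors. It is then unique.

b) If $\Delta$ has an interior lattice point, there are exactly $\mathfrak c$ simple objects with divisor $D$.

These are all the simple objects of $\CC_q$.
\end{thm}

{\it Proof.} a) If $D$ is not a sum, the object of Lemma \ref{real} is simple. For the rest it suffices to show the following: if $V$ is simple with divisor $D$, then every $V'$ with divisor $D$ is isomorphic to $V$.

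Suppose not. Then no composition factor $W$ of $V'$ is isomorphic to $V$. Let $b(W)$ be the number of members of its divisor. Take morphisms of germs $\varphi_0,\varphi_\infty:W\to V$. For a section $f$ of $V^*\ot W$, form the difference of the constant terms of $\langle\varphi_\infty,f\rangle$ and $\langle\varphi_0,f\rangle$. This is a functional on $Ext^1(V,W)$. It vanishes only if the two germs have the same Laurent series. They then come from a global morphism, and so are zero.

By Proposition \ref{fuchs} the pairs $(\varphi_0,\varphi_\infty)$ form a space of dimension at least $b(W)$, since $h(U,U')\geq\min({\rm rk}\,U,{\rm rk}\,U')$ for unipotent $U,U'$. Thus $\langle\Delta,\Delta_W\rangle=e(V,W)\geq b(W)$. Summing over $W$ gives $2\,{\rm area}\,\Delta\geq b(V)$. This is false for a segment, and otherwise it contradicts Pick's formula.

b) Take $p$ as in Lemma \ref{real}, monic of degree $r$ in $\xi$ and with lowest term of degree $0$. Choose an interior lattice point $(i_0,j_0)$ whose difference with some vertex is primitive. Let $V_t$ be defined by $p+e^tz^{i_0}\xi^{j_0}$. It has divisor $D$. For any object $W$ put
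$$R_W(y,x)=\sum_i\max(\gamma_i(y),x).$$
By Section 2.3 this function is convex and has an integral gradient almost everywhere. It is additive in exact sequences.

The exponents of $V_t$ are the growth rates of the solutions of the recurrence $\sum c_{ij}(q^mz)^iu_{m+j}=0$, $m\geq0$. Suppose that one term $|c_{ij}|e^{iy+jx}$ exceeds the sum of the others. By the contraction principle the solutions with $u_m=O(e^{mx})$ form a space of dimension $j$. So exactly $j$ exponents are smaller than $x$, for generic $x$. It follows that, as $t\to+\infty$,
$$t^{-1}R_{V_t}(ty,tx)\to\rho(y,x)=\max\Big(\max_{(i,j)}(iy+jx),\ 1+i_0y+j_0x\Big),$$
where $(i,j)$ runs over the vertices. The corner locus of $\rho$ is a convex polygon with one ray at each vertex. It is connected and trivalent.

Suppose that $V_t$ has a proper non-zero subobject $W_t$ for arbitrarily large $t$. Along a subsequence its rank is a constant $\theta r$, and $t^{-1}R_{W_t}(ty,tx)$ tends to a convex function $\rho_1$. This function has integral gradient, and $\rho-\rho_1$ is convex. Across each edge the jump of the gradient of $\rho_1$ is a multiple of that of $\rho$. At a trivalent vertex the three multipliers agree. So they all equal $\theta$. But $0<\theta<1$ and one of the jumps is primitive, a contradiction.

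Hence $V_t$ is simple for large $t$. The invariant $R_{V_t}(0,0)$ is continuous and unbounded in $t$, so it takes $\mathfrak c$ values. $\blacksquare$

\section{The Torelli theorem}

\subsection{Reconstruction of the group $E$}

We start with a lemma on Liouville sets. Let $Z_\epsilon$ denote the $\epsilon$-neighbourhood of $Z\subset\R$, and $|Z_\epsilon|$ its measure. Call a non-empty compact set $Z$ {\it thin} if, for some $\delta,c,s'>0$,
$$|Z_\epsilon|=O(\epsilon^\delta),\qquad{\rm dist}(\lambda,Z-Z)\geq c\|\lambda\|^{-s'}\quad\text{for all }\lambda\in L\setminus\{0\}.$$
A point is thin, and so is a non-empty closed subset of a thin set.

\begin{lmm}\label{sep}
For a thin $Z$ there is a non-empty compact set $Y\subset\R$ with the following property. The set $\{a\in Y:a-x\in\Lambda\}$ is empty for $x\in Z+L$, and comeager in $Y$ for all other real $x$.
\end{lmm}

{\it Proof.} Let $Y_0$ be the set of $a\in[0,1]$ such that
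\begin{equation}\label{avoid}
{\rm dist}(a,Z+\mu)\geq\epsilon e^{-\|\mu\|}\quad\text{for all }\mu\in L .
\end{equation}
It has positive measure for small $\epsilon$. Let $Y$ be the support of Lebesgue measure restricted to $Y_0$. The first assertion is clear.

Let $x\notin Z+L$. There are infinitely many $N$ such that ${\rm dist}(x,Z+\mu)\geq N^{-s'-1}$ whenever $\|\mu\|\leq N$. Otherwise thinness would force the exceptional $\mu$ to be eventually independent of $N$, and then $x\in Z+\mu$. Take a large such $N$ and an open set $U$ meeting $Y$. Put $\eta=N^{-1/(3s)}$.

We have $|Z_{\epsilon'+\eta}\setminus Z_{\epsilon'}|\leq|Z_\eta|$ for every $\epsilon'$. So there is a point $a_0$, in a fixed compact part of $U\cap(0,1)$, which satisfies (\ref{avoid}) with an extra margin $\eta$ for all $\|\mu\|\leq\log^2N$. By the Diophantine condition there is $\lambda$ with $\|\lambda\|\leq\sqrt N$ and $|x+\lambda-a_0|\leq\eta/2$.

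Let $J$ be the interval of radius $\exp(-N^{2/3})$ about $x+\lambda$. Its points satisfy (\ref{avoid}) for $\|\mu\|\leq\log^2N$ by the margin, and for $\log^2N<\|\mu\|\leq N/2$ by the choice of $N$. The remaining $\mu$ remove measure $O(e^{-cN})$. Hence $J$ contains a point of $Y$ other than $x+\lambda$.

Thus for every $C$ the open set of $a$ with $0<|a-x-\lambda|<e^{-C(1+\|\lambda\|)}$ for some $\lambda$ is dense in $Y$. In the intersection of these sets $a-x\in\Lambda$. $\blacksquare$

Taking $Z=\{0\}$, we see that $x+\Lambda=\Lambda$ only for $x=0$ in $E$.

\begin{lmm}\label{group}
Let $\Phi:\CC_q\to\CC_{q'}$ be an equivalence. It takes line bundles to line bundles, and $\Phi(\OO_a)=\Phi(\OO)\ot\OO_{\phi(a)}$ for a group isomorphism $\phi:E\to E'$. Moreover $\phi(\Lambda)=\Lambda'$ and $\phi(\R/L)=\R/L'$.
\end{lmm}

{\it Proof.} A simple object has $e(V,V)=1+2\,{\rm area}\,\Delta_V$. By Theorem \ref{simple}, the Atiyah objects are those with $e(V,V)=1$. Two non-isomorphic ones have $e=|nk'-n'k|$ if their types differ, and $e\in\{0,\infty\}$ otherwise. So $\Phi$ permutes the types and preserves the absolute values of their determinants. Such a permutation is induced, up to sign, by an element of $GL_2(\Z)$. This element fixes the missing line $n=0$. Hence the permutation is $(n,k)\mapsto(n,\pm k+mn)$.

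Call $V$ and $W$ {\it linked} if $e(V,W)+e(W,V)=\infty$. An Atiyah object is determined by the Atiyah objects linked to it, by the remark after Lemma \ref{sep}. Let $P_1,P_2,P_3$ have types $v_1,v_2,v_1+v_2$, where $v_1,v_2$ is a basis of $\Z^2$. We claim that $\det P_3=\det P_1+\det P_2$ if and only if some simple $V$ with $e(V,V)=2$ is linked to the same Atiyah objects as $P_1\oplus P_2\oplus P_3$.

Indeed, the polygon of such a $V$ is a triangle of area $1/2$. By Theorem \ref{ext} the three members of its divisor are $P_1,P_2,P_3$. Comparing ranks, $P_3$ lies at one end and $P_1,P_2$ at the other. The converse follows from Theorem \ref{simple}.

So $\Phi$ preserves this relation. Take $v_1=(1,0)$ and $v_2=(1,1)$. The maps $f_i$ induced by $\Phi$ on determinants satisfy $f_3(a+b)=f_1(a)+f_2(b)$. Hence $\phi=f_1-f_1(0)$ is additive. It preserves $\Lambda$ because $\Phi$ preserves linking. Finally, the comeager set $\Lambda$ generates $\R/L$. $\blacksquare$

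\subsection{Borel equivalences and Cohen's model}

Call $\Phi$ {\it Borel} if the objects $\Phi(\OO_a)$ can be given by matrices which are Borel functions of $a\in\C$. By {\it Cohen's model} we mean the extension of a model of ZFC and the continuum hypothesis by $\aleph_2$ Cohen reals.

\begin{thm}\label{torelli}
Let $\tau,\tau'$ be Diophantine, and let $\Phi$ be an equivalence $\B_q\to\B_{q'}$ or $\CC_q\to\CC_{q'}$.

a) If $\Phi$ is Borel, then $L$ and $L'$ are similar.

b) In Cohen's model $L$ and $L'$ are similar, with no condition on $\Phi$.
\end{thm}

{\it Proof.} We use the following theorem ([Fr], see also [KR]): a Borel function $\R\to\R$ which is additive modulo a countable subgroup is linear modulo that subgroup. Thus, if $\phi:\R/L\to\R/L'$ has a Borel lifting, then $\phi(x)=\kappa x$ for some $\kappa$. Bijectivity gives $\kappa L=L'$.

In case a), let $A_a$ be the function defining $\Phi(\OO_a)$. The constant term of $(2\pi i)^{-1}\log(A_a/A_0)$ is a Borel lifting. We turn to b).

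{\it Step 1.} There is a thin set $Z$ with $Z+2Z\supset[0,1]$. Let $Z'$ be the set of numbers in $[0,1]$ with only the digits $0,1$ in base $4$. Then $Z'+2Z'=[0,1]$. The sets $Z'$ and $Z'-Z'$ are covered by $3^k$ intervals of length $O(4^{-k})$. So for $\lambda\neq0$ the set of $t\in[1,2]$ with ${\rm dist}(\lambda/t,Z'-Z')<\epsilon$ has measure $O(\epsilon^\delta/|\lambda|)$. Take $\epsilon=c\|\lambda\|^{-s'}$, with $s'$ large and $c$ small, and sum over $\lambda$. The total is less than $1$, so some $Z=tZ'$ is thin.

{\it Step 2.} By the usual closure argument, which uses the countable chain condition, there is an intermediate model $M$ with the following properties. It is generated by an initial segment of $\aleph_1$ of the Cohen reals. It contains $\tau$, $\tau'$ and the restriction $\phi_0$ of $\phi$ to its own reals. Finally, $\phi_0$ is an isomorphism in $M$.

We claim that in $M$ the set $\phi_0(Z+L)$ is Borel, for every thin $Z$. Take $Y$ from Lemma \ref{sep}, and a point $a\in Y$ which is Cohen generic over $M$. For $x\in M$ we have $a-x\in\Lambda$ if and only if $x\notin Z+L$. A representative of $\phi(a)$ has the form $F(u)$, where $u$ is a Cohen real over $M$ and $F$ is a Borel function coded in $M$. Then, for all $x\in M$,
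$$x\notin Z+L\iff F(u)-\phi_0(x)\in\Lambda'.$$
This statement is forced by some basic open set $U$ containing $u$. So in $M$, a point $x'$ lies in $\phi_0(Z+L)$ if and only if $\{u\in U:F(u)-x'\in\Lambda'\}$ is meager. This is a Borel condition on $x'$, by [Ke, 16.1].

{\it Step 3.} Work in $M$, with $Z$ as in Step 1. Distinct points of $Z$ are distinct modulo $L$. So for $x\in Z$, we have $x'=\phi_0(x)$ if and only if $x'\in\phi_0(Z_1+L)$ for every relatively clopen $Z_1\subset Z$ containing $x$. There are countably many such $Z_1$, and they are thin. By Step 2 the graph of $\phi_0$ over $Z$ is Borel. Its sections are countable, so $\phi_0$ has a Borel lifting on $Z$ ([Ke, 18.10]). By additivity it has one on $Z+2Z$, and hence on $\R$. $\blacksquare$

\subsection{Equivalences in families}

For a Stein manifold $S$, let $\B_q(S)$ be the category of equivariant vector bundles on $\C^*\times S$. Call $\Phi:\B_q\to\B_{q'}$ {\it analytic} if it extends to $\OO(S)$-linear equivalences $\B_q(S)\to\B_{q'}(S)$ compatible with pull-backs. Call it {\it geometric} if it is the pull-back by an affine map of $\C$ identifying $L'$ with $L$, followed by a twist by a line bundle. These are the functors induced by the isomorphisms of crossed product algebras in [SV, Theorem 5]. They are analytic.

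\begin{thm}\label{analytic}
For Diophantine $\tau,\tau'$, every analytic equivalence $\B_q\to\B_{q'}$ is isomorphic to a geometric one.
\end{thm}

{\it Proof.} By Lemma \ref{group} we may assume that $\Phi(\OO)=\OO$. Let ${\cal P}$ be the line bundle with $A=t$ over $S=\C^*\ni t$. Pull $\Phi{\cal P}$ back by $t=e^{2\pi ia}$. Solving the additive difference equation with a parameter, we bring its matrix to the form $e^{2\pi if(a)}$, where $f$ is an entire lifting of $\phi$. Then $f'$ is $L$-periodic. So $\phi(a)=\kappa a$ with $\kappa L=L'$.

One of the dilations by $\pm\kappa^{-1}$ induces the same map $\phi$. So we may assume $q'=q$ and $f(a)=a$. Automorphisms of ${\cal P}$ are functions of the parameter, and line bundles on $\C^*$ are trivial. Hence $\Phi{\cal P}\simeq{\cal P}$ over $S$.

Multiplication by $z$ identifies ${\cal P}$ with its pull-back under $t\mapsto qt$. The functor $\Phi$ multiplies this isomorphism by an invertible function of $t$. Changing the isomorphism $\Phi{\cal P}\simeq{\cal P}$ reduces this function to a monomial.

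Let $V_S$ be a constant family. The group $Ext^1({\cal P},V_S)$ is the cokernel of $\xi-t$ on holomorphic functions $S\to V$. The map $\sum t^mv_m\mapsto\sum\xi^mv_m$ identifies it with $V$. Under this map $t$ acts as $\xi$, and the above symmetry of ${\cal P}$ acts as $z$. Exactness is tested on fibres, so $\Phi$ preserves these groups. We obtain a natural linear isomorphism $V\to\Phi V$ which commutes with $\xi$ and carries $z$ to $cz\xi^d$, for fixed $c$ and $d$.

Take $V$ with $A=z^3$, on which $z^{-3}\xi$ has an eigenvector. Then $z^{-3}\xi^{1-3d}$ has an eigenvector on the line bundle $\Phi V$. If $\Phi V$ has degree $k$, this requires $k(1-3d)=3$. So $d=0$. A translation makes $c=1$. Now $V\to\Phi V$ commutes with $z$, and so induces maps of the fibres $V/(z-z_0)V$. It is therefore $\OO$-linear. $\blacksquare$

\section{The continuum hypothesis}

In this section we assume that $\mathfrak c=\aleph_1$. We construct isomorphisms $\R/L\to\R/L'$ which preserve $\Lambda^+$. The idea is to cut a real number into blocks of digits and to apply a different isomorphism $L\to L'$ to each block. The continuum hypothesis is used to correct the carries.

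\begin{lmm}\label{step}
Let $\tau,\tau'$ be irrational. Suppose given numbers $Q_j$ with $Q_{j+1}/Q_j\to\infty$ and $\log Q_{j+1}=O(\log Q_j)$, bases $e_j,e_j'$ of $L$, and isomorphisms $g_j:L\to L'$, such that:

i) for fixed integers $(k,k')\neq0$, the elements $\lambda=ke_j+k'e_j'$ satisfy $\lambda=O(1/Q_j)$ and $|n(\lambda)|\asymp Q_j$;

ii) $g_{j+1}-g_j$ is divisible by a positive integer $d_j$, and every positive integer divides $d_j$ for large $j$;

iii) $n(g_j\lambda)=\alpha_jn(\lambda)+\beta_j\lambda$ and $g_j\lambda=\alpha_j'\lambda+\beta_j'n(\lambda)$, where
$$\alpha_j\to1,\qquad\beta_j=o(Q_j^2),\qquad\alpha_j'=O(1),\qquad\beta_j'=o(Q_j^{-1}Q_{j+1}^{-1}).$$

Then there is an isomorphism $\R/L\to\R/L'$ taking $\Lambda^+$ onto $\Lambda'^+$.
\end{lmm}

{\it Proof.} All sequences are taken modulo those which are eventually zero. Both lattices have covolume $1$ in the coordinates $(\lambda,n(\lambda))$. So the inverses $g_j^{-1}$ also satisfy iii).

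{\it Step 1.} Let $M$ be the group of sequences $u_j\in L$ with $u_j=O(1/Q_j)$ and $n(u_j)=O(Q_{j+1})$. Let $M_0\subset M$ be defined by $u_j=O(1/Q_{j+1})$. It consists of the bounded integer combinations of $e_{j+1},e'_{j+1}$.

By i), every real $x$ has approximations $x_j\in L$ with $x-x_j=O(1/Q_j)$ and $n(x_j)=O(Q_j)$. Taking $u_j=x_{j+1}-x_j$ shows that summation $M\to\R/L$ is onto. Its kernel consists of the sequences $b_j-b_{j-1}$ with $b\in M_0$. The same holds for $L'$, and $g=(g_j)$ is an isomorphism $M\to M'$.

Put $h_j=g_{j+1}-g_j$. For $\lambda=e_{j+1},e'_{j+1}$ we have $h_j\lambda=o(1/Q_j)$ and $n(h_j\lambda)=o(Q_{j+1})$. Choose $H_j\to\infty$ so slowly that
$$H_jh_j\lambda=O(1/Q_j),\qquad H_j^2\,n(h_j\lambda)=O(Q_{j+1}),\qquad H_jQ_j\leq Q_{j+1}.$$
Let $M_1\subset M$ be defined by $n(u_j)=O(Q_{j+1}/H_j)$. Then $gM_1=M_1'$.

{\it Step 2.} Let $R$ be the ring of rational sequences taking finitely many values. Let $Y$ be the $R$-module of sequences $y_je_{j+1}+y_j'e_{j+1}'$ with rational $y_j,y_j'=o(H_j)$, such that $d_jy_j$ and $d_jy_j'$ are eventually divisible by every positive integer. By i), $M_0\ot\Q$ is a free submodule of rank $2$ in $X=(M/M_1)\ot\Q$. It is also contained in $Y$. We claim that this inclusion extends to an $R$-linear map $\pi:X\to Y$.

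Since $X$ has cardinality $\aleph_1$, it suffices to extend $\pi$ from a countably generated submodule $X_0$ to one more element $x$. Enumerate the $\Q$-linear combinations $x^{(m)}$ of the generators. Each element of $X_0$ agrees with these on the parts of a finite partition of the indices. So the ideal $\{c\in R:cx\in X_0\}$ is generated by the characteristic functions of the countably many sets
$$\{j:\ |n(x_j-x^{(m)}_j)|\leq CQ_{j+1}/H_j\},\qquad m,C\geq1 .$$
Replace these by disjoint sets $I_1,I_2,\dots$ generating the same ideal. On $I_i$ define $\pi(x)$ to be $\pi(1_{I_i}x)$, except at finitely many indices. Discard enough indices to make the remaining coordinates at most $H_j/i$, and their products with $d_j$ divisible by $i!$. Put $\pi(x)=0$ at all other indices. This element lies in $Y$ and gives the extension.

{\it Step 3.} Define $\psi=g+h\pi:M\to M'$. By ii) and the choice of $H_j$, the sequence $h\pi(u)$ is integral and lies in $M_1'$. Moreover $n(h_j\pi(u)_j)=o(Q_{j+1}/H_j)$. Since $\pi$ vanishes on $M_1$, the map $g^{-1}h\pi$ has square zero. So $\psi$ is bijective.

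For $b\in M_0$ we have $\psi(b)_j=g_{j+1}b_j$, while the shifted sequence $(b_{j-1})$ lies in $M_1$. Thus $\psi$ sends $b_j-b_{j-1}$ to $b_j'-b_{j-1}'$, where $b_j'=g_{j+1}b_j$. The map $b\mapsto b'$ is a bijection $M_0\to M_0'$. Hence $\psi$ induces an isomorphism $\R/L\to\R/L'$.

The map $\psi$ commutes with restriction to any set of indices. In particular $\pi(u)_j=0$ for all large $j$ with $|n(u_j)|\leq Q_{j+1}/H_j$. It follows that
\begin{equation}\label{order}
n(\psi(u)_j)=(1+o(1))\,n(u_j)+o(Q_j).
\end{equation}

{\it Step 4.} We have $-x\in\Lambda^+$ if and only if $x$ has a representative $u\in M$ and there are indices $j_1<k_1<j_2<k_2<\dots$ such that
$$n(u_{j_i})/Q_{j_i}\to+\infty,\qquad u_j=0\ \text{ for }j_i<j<k_i,\qquad\log Q_{k_i}/n(u_{j_i})\to\infty .$$
For sufficiency, take the partial sums up to $j_i$. Conversely, let $0<|x-\lambda_i|\leq e^{-\omega(n(\lambda_i))}$ with $n(\lambda_i)\to+\infty$. After passing to a sparse subsequence, choose $j_i$ with $n(\lambda_i)/Q_{j_i}\to\infty$ and $n(\lambda_i)=O(Q_{j_i+1})$. Let $k_i$ be the largest index with $|x-\lambda_i|\leq1/Q_{k_i}$. In Step 1 take $x_j=\lambda_i$ for $j_i<j\leq k_i$.

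By (\ref{order}) and the compatibility with restrictions, both $\psi$ and $\psi^{-1}$ preserve this criterion. $\blacksquare$

\begin{lmm}\label{splice}
Any two irrational numbers with bounded partial quotients are joined by a chain $\tau=\tau_0,\tau_1,\tau_2,\tau_3=\tau'$ in which consecutive terms satisfy the hypotheses of Lemma \ref{step}.
\end{lmm}

{\it Proof.} We may assume that $\tau,\tau'\in(0,1)$. Measure position in a continued fraction by the logarithm of the denominator. Divide each interval $[j^2,(j+1)^2]$ into three parts in the ratio $2:1:2$. The continued fraction of $\tau_i$ will copy that of $\tau'$ along the first $i$ parts and that of $\tau$ along the others, apart from junctions of length $o(j)$.

On each copied stretch we require two things. The matrix of two consecutive convergents must be congruent modulo $d_j$ to that of the copied number. The ratio of the denominators must be bounded, and must tend to $1$ away from the start of the stretch. Here $d_j$ divides $d_{j+1}$, and runs through the factorials very slowly.

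Consider a junction at position $t$. We join the copied number at a convergent $p_k/q_k$ with $\log q_k=t+\sqrt j+O(1)$. The matrices $\bigl(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\bigr)$, $a\geq1$, generate the group of matrices of determinant $\pm1$ modulo $d_j$ as a semigroup. So a non-empty word, bounded in terms of $d_j$, achieves the congruence.

Let $x,x'$ be the last two denominators after this word, and let $\theta=[0;a_{k+1},a_{k+2},\dots]$ be the tail of the copied number. The ratio of the later denominators tends to $(x\theta+x')/(q_{k-1}\theta+q_k)$. The numerator is an increasing affine function of the first digit of the word, with coefficients at most $C(d_j)e^t$. Increasing this digit by a multiple of $d_j$, we make the ratio $1+o(1)$. This completes the construction.

Now $\tau_{i-1}$ and $\tau_i$ agree along a sequence of stretches, each longer than the following gap by at least $j/10$. Let the $m$-th stretch run from denominator $S_m$ to denominator $T_m$. Let $g_m$ match the corresponding elements $q_k\tau-p_k$ of the two lattices along it. The congruences give ii).

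Evaluating on the basis at the start of the stretch gives $\alpha_m=O(1)$ and $\beta_m=O(S_m^2)$. Evaluating on the basis at its end gives $\alpha_m'=O(1)$, $\beta_m'=O(T_m^{-2})$ and $\alpha_m\to1$. Let $Q_m$ be a denominator in the stretch with $\log(Q_m/S_m)$ tending to infinity but $o(j)$. Then $Q_mQ_{m+1}=o(T_m^2)$, which gives iii).

Take for $e_m,e_m'$ the basis at $Q_m=q_k$. The continued fraction $q_{k-1}/q_k=[0;a_k,a_{k-1},\dots]$ begins with an increasing number of bounded digits. So all limit points of these ratios are irrational. This gives i). $\blacksquare$

\begin{thm}\label{ch}
Assume the continuum hypothesis. Then $\CC_q\simeq\CC_{q'}$ for all irrational $\tau,\tau'$ with bounded partial quotients.
\end{thm}

{\it Proof.} Lemmas \ref{step} and \ref{splice} give an isomorphism $\R/L\to\R/L'$ preserving $\Lambda^+$. Extend it by the identity on the other two summands of the Picard group $\Z\oplus i\R\oplus\R/L$. We obtain a bijection of Atiyah objects which preserves types, relations between determinants, and the relation $\prec$. So it matches the admissible divisors, their polygons, and their decompositions into sums.

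By Theorem \ref{simple} it lifts to a bijection between the simple objects of $\CC_q$ and $\CC_{q'}$. By Theorem \ref{ext} this bijection preserves $e(V,W)$, since all infinite values equal $\aleph_1$. It remains to apply Proposition \ref{quiver}. $\blacksquare$

Combining Theorems \ref{torelli} and \ref{ch}, we obtain the result announced in the Introduction.

\begin{cor}
Let $q=e^{2\pi i\sqrt2}$ and $q'=e^{2\pi i\sqrt3}$. If ZFC is consistent, the statement $\CC_q\simeq\CC_{q'}$ is independent of it. The same holds for any two real quadratic irrationals in different orbits of $GL_2(\Z)$.
\end{cor}

\begin{que}
Does the continuum hypothesis imply $\B_q\simeq\B_{q'}$ for these curves?
\end{que}

Theorem \ref{ext} gives all the arrows of the larger quiver. What is missing is the number of simple objects with a given resonant divisor.

\vspace{8mm}

{\bf References}

\vspace{3mm}

\noindent [AJS] A. Avila, S. Jitomirskaya, C. Sadel, Complex one-frequency cocycles. J. Eur. Math. Soc. 16 (2014), arXiv:1306.1605.

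\noindent [AK] A. Avila, R. Krikorian, Reducibility or nonuniform hyperbolicity for quasiperiodic Schr\"odinger cocycles. Ann. of Math. 164 (2006).

\noindent [Av] A. Avila, KAM, Lyapunov exponents, and the spectral dichotomy for typical one-frequency Schr\"odinger operators, preprint.

\noindent [Ch] W. Chin, Hereditary and path coalgebras. Comm. Algebra 30 (2002).

\noindent [CM] G. Christol, Z. Mebkhout, Sur le th\'eor\`eme de l'indice des \'equations diff\'erentielles $p$-adiques II. Ann. of Math. 146 (1997).

\noindent [Do] S. Donaldson, Boundary value problems for Yang--Mills fields. J. Geom. Phys. 8 (1992).

\noindent [DV] L. Di Vizio, Local analytic classification of $q$-difference equations with $|q|=1$, arXiv:0802.4223.

\noindent [El] L. H. Eliasson, Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation. Comm. Math. Phys. 146 (1992).

\noindent [FGVV] I. Farah, S. Ghasemi, A. Vaccaro, A. Vignati, Corona rigidity, arXiv:2201.11618.

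\noindent [Fr] N. Frantzikinakis, Additive functions modulo a countable subgroup of $\R$. Colloq. Math. 95 (2003), 117--122.

\noindent [Ga] P. Gabriel, Indecomposable representations II. Symposia Math. 11 (1973).

\noindent [IM] Invariant metrics and almost reducibility of analytic matrix cocycles, arXiv:2612.42696.

\noindent [Ka] N. Katz, Rigid local systems. Princeton University Press, 1996.

\noindent [Ke] A. Kechris, Classical descriptive set theory. Springer, 1995.

\noindent [KR] V. Kanovei, M. Reeken, On Baire measurable homomorphisms of quotients of the additive group of the reals. Math. Logic Quart. 46 (2000).

\noindent [LL] M. Larsen, V. Lunts, Quantum elliptic curves I: algebraic case, arXiv:2512.06936.

\noindent [Ra] E. Rains, The birational geometry of noncommutative surfaces, arXiv:1907.11301.

\noindent [Ri] C. M. Ringel, Representations of $K$-species and bimodules. J. Algebra 41 (1976).

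\noindent [SV] Y. Soibelman, V. Vologodsky, Non-commutative compactifications and elliptic curves, math/0205117.

\end{document}
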